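\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\tr}{tr}
\newcommand{\dd}{\mathrm d}
\title[A one-coefficient counterexample]{A one-coefficient counterexample to Yau's bounded-mean-curvature question}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C20; Secondary 53C21, 53C42}
\keywords{Ricci curvature, injectivity radius, isometric immersions, mean curvature}

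\begin{document}

\begin{abstract}
Yau asked whether bounded Ricci curvature and positive injectivity radius
allow a complete manifold to be embedded isometrically in Euclidean space
with bounded mean curvature. Cheng gave a negative answer by showing that a
metric on $\R^4$ can satisfy these hypotheses and have unbounded full
curvature. We give a short proof of Cheng's theorem in all dimensions
$n\ge4$. Our metric differs from the Euclidean one only in the coefficient
$g_{34}$, and its only unbounded second derivative is
$\partial_1\partial_2g_{34}$. This derivative has four distinct indices, so
it is absent from the linear part of the Ricci tensor. The curvature is
supported in rapidly shrinking balls, which makes the injectivity radius
easy to estimate.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Nash's theorem \cite{Nash} realizes any smooth Riemannian manifold inside a
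Euclidean space, but does not say how much a noncompact realization has to
bend. Problem~52 of Yau's list \cite[p.~681]{Yau} asks whether the mean
curvature can be kept bounded for complete manifolds with bounded Ricci
curvature and injectivity radius bounded away from zero. Cheng
\cite[Theorem~1.1]{Cheng} showed that such a manifold may have unbounded
full curvature, and the Gauss equation then gives a negative answer. We
reprove this theorem with a simpler example.

Throughout, $\Rm_g$, $\Ric_g$ and $\Scal_g$ are the Riemann, Ricci and scalar
curvatures of $g$, tensors carry Hilbert--Schmidt norms, and $\inj(M,g)$ is
the infimum of the injectivity radii $\inj_g(p)$. The Euclidean metric is
$\delta$.

\begin{theorem}[Cheng]\label{thm:metric}
For each $n\ge4$, the space $\R^n$ carries a smooth complete metric $g$ with
$0.9\delta\le g\le1.1\delta$ and
\[
 \sup_{\R^n}|\Ric_g|_g<\infty,\qquad
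 \inj(\R^n,g)>0,\qquad
 \sup_{\R^n}|\Rm_g|_g=\infty.
\]
\end{theorem}

The second fundamental form of an isometric immersion is denoted by $A$, and
its mean curvature vector by $H=n^{-1}\tr_gA$.

\begin{corollary}[Cheng]\label{cor:embedding}
For this metric and any finite $N$, every $C^2$ isometric immersion
$(\R^n,g)\to\R^N$ has $\sup|H|=\infty$.
\end{corollary}

The example takes one line to write down. Fix $\psi\in C^\infty(\R^n)$ with
$\psi(x)=x_1x_2$ for $|x|\le1/2$ and $\psi(x)=0$ for $|x|\ge1$. Put
$p_m=(m,0,\dots,0)$. For a small constant $a>0$, let
\begin{equation}\label{eq:example}
 g_{34}(x)=g_{43}(x)
 =a\sum_{m=1}^\infty\ \sum_{\nu=m}^{2m-1}4^{-\nu}\psi\bigl(2^\nu(x-p_m)\bigr),
 \qquad g_{ij}=\delta_{ij}\ \text{ otherwise}.
\end{equation}

The proof consists of two observations. First, the $m$ terms centered at
$p_m$ add up in $\partial_1\partial_2g_{34}$, while their contributions to
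any other second derivative have disjoint supports. So only curvature
components with four distinct indices become large, and the Ricci tensor
stays bounded (Section~\ref{sec:local}). Second, the $m$th curvature peak has
height $O(m)$ and diameter $O(2^{-m})$, and a minimizing geodesic cannot stay
in a set for longer than the diameter of that set. Since
$\sum m2^{-m}<\infty$, the integral of the curvature along such a geodesic is
uniformly bounded (Section~\ref{sec:global}). This excludes nearby conjugate
points, and the bound on $Dg$ excludes short geodesic loops
(Section~\ref{sec:injectivity}). Section~\ref{sec:gauss} deduces the
corollary, and Section~\ref{sec:further} recovers the refinements in
\cite[\S6]{Cheng}.

The only earlier proof of Theorem~\ref{thm:metric} that we know is
\cite[\S\S3--5]{Cheng}. We keep its general plan: place higher and higher
curvature peaks in disjoint balls, keep the metric $C^1$-close to $\delta$,
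and integrate the curvature along geodesics. In \cite{Cheng}, a peak is a
regularized logarithm times a quadratic tensor built from an algebraic Weyl
tensor, and the Ricci bound rests on trace, divergence, Laplacian and radial
identities. Here a count of indices replaces these identities. The peaks in
\cite{Cheng} have a fixed radius, and the injectivity radius is obtained from
a residence-time lemma for arbitrary short geodesics, integration of a
logarithmic envelope, and estimates for parallel transport and for the
differential of the exponential map. With shrinking peaks and minimizing
geodesics, none of these steps is needed. We use instead Klingenberg's
textbook description of a nearest cut point, which holds on every complete
manifold and involves no curvature assumption.

The tools themselves are classical. Dyadic sums of cutoffs of $x_1x_2$ give
the standard example of a continuous $f$ for which $\Delta u=f$ has no $C^2$
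solution \cite[Problem~4.9]{GT}; see \cite{dLM} for the general failure of
sup-norm estimates between derivatives of equal order. Our estimate for
conjugate points is a form of Lyapunov's inequality
\cite[Chapter~XI, \S5]{Hartman}.

In a separate paper \cite{ChengBounded}, Cheng answers Yau's question
negatively in all dimensions $n\ge2$ with metrics of \emph{bounded} full
curvature, using an obstruction for sums of Jacobians. That is a different
statement from Theorem~\ref{thm:metric}, and we neither use nor reprove it.

\section{The Gauss equation for \texorpdfstring{$C^2$}{C2} immersions}
\label{sec:gauss}

Let $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and
$R_{ijkl}=g(R(\partial_i,\partial_j)\partial_l,\partial_k)$. In coordinates,
$\Ric_{jl}=g^{ik}R_{ijkl}$ and
\begin{equation}\label{eq:curvature}
 R_{ijkl}=\tfrac12\bigl(\partial_i\partial_lg_{jk}+\partial_j\partial_kg_{il}
 -\partial_i\partial_kg_{jl}-\partial_j\partial_lg_{ik}\bigr)
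 +g_{pq}\bigl(\Gamma^p_{il}\Gamma^q_{jk}-\Gamma^p_{ik}\Gamma^q_{jl}\bigr).
\end{equation}
The proof of Theorem~\ref{thm:metric} uses nothing from this section except
this standard formula. For the corollary we need the following form of
\cite[Proposition~2.1]{Cheng}.

\begin{proposition}\label{prop:gauss}
A $C^2$ isometric immersion $F$ of a smooth Riemannian manifold $(M^n,g)$
into $\R^N$ satisfies $|\Rm_g|_g\le2(n^2|H|^2-\Scal_g)$ at every point.
\end{proposition}

\begin{proof}
Work in a chart, and write partial derivatives of $F$ as subscripts. The
classical identity
\[
 \partial_i\langle F_{jl},F_k\rangle-\partial_j\langle F_{il},F_k\rangle
 =\langle F_{ik},F_{jl}\rangle-\langle F_{il},F_{jk}\rangle
\]
is the product rule for smooth maps. By mollification it holds for $C^2$ maps
in the sense of distributions. Differentiating $g_{ij}=\langle F_i,F_j\rangle$
once gives
\[
 \langle F_{jl},F_k\rangle
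 =\tfrac12(\partial_jg_{kl}+\partial_lg_{jk}-\partial_kg_{jl}),
 \qquad\text{hence}\qquad F_{jl}=\Gamma^p_{jl}F_p+A_{jl}.
\]
Insert the first relation on the left of the identity and the second on the
right. By \eqref{eq:curvature}, the result is the Gauss equation
$R_{ijkl}=\langle A_{ik},A_{jl}\rangle-\langle A_{il},A_{jk}\rangle$. It
holds pointwise, as an equality of continuous functions. The Cauchy--Schwarz
inequality now gives $|\Rm_g|_g\le2|A|^2$, and two contractions give
$|A|^2=n^2|H|^2-\Scal_g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:embedding} from Theorem~\ref{thm:metric}]
In Proposition~\ref{prop:gauss}, the function $\Scal_g=\tr_g\Ric_g$ is
bounded and $|\Rm_g|_g$ is not. Hence $|H|$ is unbounded.
\end{proof}

\section{A local perturbation of one coefficient}
\label{sec:local}

From now on, $D$ denotes coordinate differentiation, and norms of coordinate
arrays are Euclidean unless marked with a subscript. The letter $C$ stands
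for positive constants that depend only on $n$ and on the function $\psi$
fixed before \eqref{eq:example}. For $m\ge1$, put
\[
 u_m(x)=\sum_{\nu=m}^{2m-1}4^{-\nu}\psi(2^\nu x).
\]

\begin{lemma}\label{lem:u}
The smooth function $u_m$ vanishes for $|x|\ge2^{-m}$ and equals $mx_1x_2$
near $0$. Moreover,
\[
 |u_m|+|Du_m|\le C2^{-m},\qquad |D^2u_m|\le Cm,\qquad
 |\partial_i\partial_ju_m|\le C\quad\text{if }\{i,j\}\ne\{1,2\}.
\]
\end{lemma}

\begin{proof}
The sum has $m$ terms. The term with index $\nu$ vanishes for
$|x|\ge2^{-\nu}$ and equals $x_1x_2$ for $|x|\le2^{-\nu-1}$. Its value,
gradient and Hessian are bounded by $C4^{-\nu}$, $C2^{-\nu}$ and $C$.
Summation gives everything except the last bound. If $\{i,j\}\ne\{1,2\}$,
then $\partial_i\partial_j(x_1x_2)=0$, so the $\partial_i\partial_j$
derivative of this term vanishes outside the annulus
$2^{-\nu-1}<|x|<2^{-\nu}$. These annuli are disjoint, so at most one term
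contributes at each point.
\end{proof}

Let $h_m=u_m\,(\dd x_3\otimes\dd x_4+\dd x_4\otimes\dd x_3)$, and fix
$a_0\in(0,1]$ such that $a_0|u_m|\le0.1$ for all $m$.

\begin{proposition}\label{prop:local}
For $0<a\le a_0$ and $m\ge1$, the metric $g=\delta+ah_m$ satisfies
$0.9\delta\le g\le1.1\delta$ and
\[
 |g-\delta|+|Dg|\le Ca,\qquad |\Rm_g|_g\le Cam,\qquad |\Ric_g|_g\le Ca.
\]
At the origin, $|\Rm_g|_g\ge am/2$ and $\Ric_g=0$.
\end{proposition}

\begin{proof}
The eigenvalues of $(g_{ij})$ are $1$ and $1\pm au_m$. This gives the
comparison with $\delta$, so we may estimate tensors by their components.
By Lemma~\ref{lem:u}, we have $|g-\delta|+|Dg|\le Ca2^{-m}$ and
$|D^2g|\le Cam$. Thus the Christoffel terms in \eqref{eq:curvature} are at
most $Ca$ in absolute value, and $|R_{ijkl}|\le Cam$.

By the same lemma, every second derivative of a coefficient of $g$ is bounded
by $Ca$, except for $\partial_1\partial_2g_{34}$. Each second derivative in
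\eqref{eq:curvature} carries the indices $i,j,k,l$ in some order. The
exceptional one therefore does not occur when two of these indices are equal,
and so $|R_{ijil}|\le Ca$ for all $i,j,l$. It follows that
\[
 |\Ric_{jl}|
 =\Bigl|\sum_iR_{ijil}+\sum_{i,k}(g^{ik}-\delta^{ik})R_{ijkl}\Bigr|
 \le Ca+Ca2^{-m}\cdot am\le Ca.
\]

Near the origin, $g_{34}=amx_1x_2$. So at the origin $g=\delta$, $Dg=0$, and
the only nonzero second derivative is $\partial_1\partial_2g_{34}=am$.
There \eqref{eq:curvature} gives $R_{1324}=-am/2$ and $R_{ijil}=0$.
\end{proof}

\section{The complete metric and its minimizing geodesics}
\label{sec:global}

Fix $a\in(0,a_0]$ and let
\[
 g(x)=\delta+a\sum_{m\ge1}h_m(x-p_m),
\]
which is the metric \eqref{eq:example}. The $m$th summand is supported in the
closed Euclidean ball $B_m$ with center $p_m$ and radius $2^{-m}$. These balls
are disjoint and locally finite, so $g$ is smooth, and it is flat outside
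their union. By Proposition~\ref{prop:local},
\begin{equation}\label{eq:global}
 0.9\delta\le g\le1.1\delta,\qquad |Dg|\le Ca,\qquad
 |\Ric_g|_g\le Ca,\qquad |\Rm_g|_g(p_m)\ge am/2.
\end{equation}
The first of these bounds makes $g$ complete.

\begin{lemma}\label{lem:integral}
If $\gamma:[0,L]\to(\R^n,g)$ is a minimizing unit-speed geodesic, then
\[
 \int_0^L|\Rm_g|_g(\gamma(t))\,\dd t\le Ca.
\]
\end{lemma}

\begin{proof}
If $\gamma(s)$ and $\gamma(t)$ lie in $B_m$, then
$|s-t|=d_g(\gamma(s),\gamma(t))\le3\cdot2^{-m}$. Thus $\gamma^{-1}(B_m)$ has
measure at most $3\cdot2^{-m}$. Since $|\Rm_g|_g\le Cam$ on $B_m$, the
integral is at most $Ca\sum_mm2^{-m}$, and this series converges.
\end{proof}

\section{Conjugate points, loops, and the injectivity radius}
\label{sec:injectivity}

We recall Klingenberg's lemma \cite{Klingenberg}; see
\cite[Chapter~13, Proposition~2.12]{doCarmo}, applied to a cut point nearest
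to $p$. \emph{If $p$ is a point of a complete Riemannian manifold and
$L=\inj_g(p)$ is finite, then there is a unit-speed geodesic $\gamma$ with
$\gamma(0)=p$ such that either}
\begin{enumerate}
\item[(i)] \emph{$\gamma|_{[0,L]}$ is minimizing and $\gamma(L)$ is conjugate
to $p$ along it, or}
\item[(ii)] $\gamma(2L)=p$.
\end{enumerate}

\begin{proposition}\label{prop:injectivity}
The metric \eqref{eq:example} has $\inj(\R^n,g)\ge1/(Ca)$.
\end{proposition}

\begin{proof}
Let $p$ be a point at which $L=\inj_g(p)>0$ is finite, and take $\gamma$ as
above. We show that $CaL\ge1$.

In case (i), there is a nonzero Jacobi field $J$ along $\gamma$ with
$J(0)=0$ and $J(L)=0$. Apply in turn the Cauchy--Schwarz inequality, the
Jacobi equation integrated by parts, and Lemma~\ref{lem:integral}:
\[
 \max_{[0,L]}|J|_g^2\le L\int_0^L|\nabla_{\gamma'}J|_g^2\,\dd t
 =L\int_0^Lg\bigl(R(J,\gamma')\gamma',J\bigr)\,\dd t
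 \le CaL\max_{[0,L]}|J|_g^2.
\]

In case (ii), regard $\gamma$ as a curve in Euclidean space. By
\eqref{eq:global} and the geodesic equation
$\gamma''=-\Gamma(\gamma',\gamma')$, we have $1/2\le|\gamma'|\le2$ and
$|\gamma''|\le Ca$. Since $\gamma(2L)=\gamma(0)$, Taylor's formula gives
\[
 L\le|2L\gamma'(0)|=|\gamma(2L)-\gamma(0)-2L\gamma'(0)|\le CaL^2.
\]
In both cases $CaL\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
The metric \eqref{eq:example} is smooth and complete, and it has the required
properties by \eqref{eq:global} and Proposition~\ref{prop:injectivity}.
\end{proof}

\section{Further examples}
\label{sec:further}

As $a\to0$, the $C^1$ norm of $g-\delta$ and the Ricci bound tend to zero,
while the injectivity radius tends to infinity. The comparison with $\delta$
shows that all metric balls of radius $r$ have volume comparable to $r^n$.
Cheng also gives a variant on $\R^4$ whose Ricci curvature tends to zero at
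infinity, with an explicit growth rate for $H$
\cite[Proposition~6.3]{Cheng}. In our construction both rates can be
prescribed.

\begin{proposition}\label{prop:rates}
Let $n\ge4$, let $\eta:\R^n\to(0,\infty)$ be continuous, and let
$\Lambda_1,\Lambda_2,\dots$ be positive numbers. The metric in
Theorem~\ref{thm:metric} can be chosen so that
\[
 |g-\delta|+|Dg|+|\Ric_g|_g\le\eta\quad\text{on }\R^n,
\]
and so that $|H(p_m)|\ge\Lambda_m$ for all $m$ and all $C^2$ isometric
immersions into Euclidean spaces.
\end{proposition}

\begin{proof}
Take $g=\delta+\sum_ma_mh_{k_m}(x-p_m)$, with $0<a_m\le a_0$ and positive
integers $k_1<k_2<\cdots$. Since $k_m\ge m$, the $m$th summand is still
supported in $B_m$. On that ball, Proposition~\ref{prop:local} bounds the
left side of the displayed inequality by $Ca_m$, whatever $k_m$ is. First
choose $a_m$ with $Ca_m\le\min_{B_m}\eta$, and then choose $k_m$ with
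$a_mk_m\ge\max\{m,4n^2\Lambda_m^2\}$.

At $p_m$ we have $\Scal_g=0$ and $|\Rm_g|_g\ge a_mk_m/2$. So the curvature is
unbounded, and Proposition~\ref{prop:gauss} gives $|H(p_m)|\ge\Lambda_m$.
The series in the proof of Lemma~\ref{lem:integral} becomes
$C\sum_ma_mk_m2^{-k_m}\le Ca_0$, and also $|Dg|\le Ca_0$. Hence the proof of
Proposition~\ref{prop:injectivity} applies with $a_0$ in place of $a$.
\end{proof}

\section*{AI usage}
This note was written by an AI model. It has not been refereed or checked by
computer.

\begin{thebibliography}{9}

\bibitem{Cheng}
H.~Cheng, \emph{A counterexample to Yau's bounded-mean-curvature embedding
question}, preprint, 2026, arXiv:2610.00153.

\bibitem{ChengBounded}
H.~Cheng, \emph{Bounded curvature manifolds without Euclidean isometric
immersions of bounded mean curvature}, preprint, 2026, arXiv:2609.19168.

\bibitem{dLM}
K.~de Leeuw and H.~Mirkil, \emph{A priori estimates for differential
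operators in $L_\infty$ norm}, Illinois J. Math. \textbf{8} (1964), 112--124.

\bibitem{doCarmo}
M.~P. do Carmo, \emph{Riemannian geometry}, Birkh\"auser, Boston, 1992.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations
of second order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem{Hartman}
P.~Hartman, \emph{Ordinary differential equations}, Wiley, New York, 1964.

\bibitem{Klingenberg}
W.~Klingenberg, \emph{Contributions to Riemannian geometry in the large},
Ann. of Math. (2) \textbf{69} (1959), 654--666.

\bibitem{Nash}
J.~Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of Math.
(2) \textbf{63} (1956), 20--63.

\bibitem{Yau}
S.-T. Yau, \emph{Problem section}, Seminar on Differential Geometry, Ann. of
Math. Stud., vol.~102, Princeton Univ. Press, Princeton, NJ, 1982,
pp.~669--706.

\end{thebibliography}
\end{document}
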